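\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Standing waves of the triple power 1d NLS]{Stability changes for standing waves of the triple power one dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the standing waves of the one dimensional nonlinear Schr\"odinger equation with three powers change stability at most twice as the frequency increases, and we classify the possible sequences of stable and unstable ranges. The result covers all signs of the coefficients and all real exponents, with one exception: in the focusing-defocusing-focusing case with three subcritical exponents, their sum must be at least $9$. In particular, all integer exponents are covered. This proves the stability patterns observed numerically by Liu, Tsai and Zwiers and, outside the excepted range, by Morrison and Tsai. The proof extends to third order the analysis of the slope made by Kfoury, Le Coz and Tsai for two powers.
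\end{abstract}

\maketitle

\section{Introduction}

We study the equation
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u+\sum_{j=1}^ma_j|u|^{p_j-1}u=0,
\end{equation}
for $u:\R_t\times\R_x\to\mathbb C$, with $m\ge2$, $a_j\in\R\setminus\{0\}$ and $1<p_1<\dots<p_m$. Our main interest is $m=3$. We record the signs of the coefficients by a word, writing F (focusing) for $a_j>0$ and D (defocusing) for $a_j<0$. Thus FDF means $a_1>0$, $a_2<0$, $a_3>0$.

Sums of three powers, such as the cubic-quintic-septic one, are used in nonlinear optics. They are also the first sums of powers whose coefficients cannot all be normalized by scaling. One parameter remains, namely
\[
\gamma=\frac{|a_2|}{|a_1|^{\theta}|a_3|^{1-\theta}},\qquad\theta=\frac{p_3-p_2}{p_3-p_1}.
\]

Equation \eqref{nls} is locally well posed in $H^1(\R)$ and conserves the mass $M(u)=\|u\|_{L^2}^2$ (see \cite{Ca}). Its \emph{standing waves} are the solutions $e^{i\omega t}\phi_\omega(x)$, where $\omega>0$ and $\phi_\omega\in H^1(\R)$ is positive, even and solves
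\begin{equation}\label{ode}
-\phi''+\omega\phi-\sum_ja_j\phi^{p_j}=0.
\end{equation}
There is at most one such profile for each $\omega$. The set of frequencies for which it exists is open, but need not be connected. The wave is \emph{(orbitally) stable} if solutions starting close enough to $\phi_\omega$ in $H^1$ are global and stay as close as we wish to $\{e^{i\alpha}\phi_\omega(\cdot-y):\alpha,y\in\R\}$. By the work of Grillakis, Shatah and Strauss \cite{GSS} and of Iliev and Kirchev \cite{IK}, stability is governed by the sign of the \emph{slope}
\[
J=\partial_\omega M(\phi_\omega).
\]

For two powers, the sign of $J$ was studied by Ohta \cite{Oh}, Maeda \cite{Ma}, and Fukaya and Hayashi \cite{FH}. The classification was completed by Kfoury, Le Coz and Tsai \cite{KLT}, and independently for most exponents by Hayashi \cite{Ha}. In that case stability changes at most once.

For three powers, Maeda \cite{Ma} showed by example that there can be more than one change. Garrisi and Georgiev \cite{GG} proved uniqueness at fixed mass under restrictions on the coefficients. Liu, Tsai and Zwiers \cite{LTZ} considered the exponents $(2,3,4)$. They determined the existence regions and computed the curves of stability change numerically. Morrison and Tsai \cite{MT} took up general exponents. They found limits of $J$ at the boundary of the parameter domain, and regions where $J$ has a fixed sign. Their numerical diagrams show up to two changes. To our knowledge, no general upper bound on the number of changes has been proved, even for $(2,3,4)$.

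As in these works, the \emph{type} of the family $(\phi_\omega)$ is the word listing the successive signs of $J$ as $\omega$ increases. We write S (stable) for $J>0$ and U (unstable) for $J<0$, and disregard the zeros of $J$. When $m=3$ and $a_1<0$, we set $J_0=\lim_{\omega\to0}J\in[-\infty,\infty)$. This limit is the explicit integral \eqref{J0}.

\begin{theorem}\label{main}
Let $m=3$ and assume that standing waves exist. Their type is given by the following list, in which $\gamma_c\in(0,\infty)$ depends only on the exponents and on the signs.
\begin{enumerate}
\item Case FFF.
\begin{enumerate}
\item For $p_3\le5$ the type is S.
\item For $p_1\ge5$ it is U.
\item For $p_1<5<p_3$ it is SU.
\end{enumerate}
\item Case FFD.
\begin{enumerate}
\item For $p_2\le5$ the type is S.
\item For $p_1\ge5$ it is US.
\item For $p_1<5<p_2$ it is S if $\gamma\le\gamma_c$, and SUS if $\gamma>\gamma_c$.
\end{enumerate}
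\item Case FDD.
\begin{enumerate}
\item For $p_1\le5$ the type is S.
\item For $p_1>5$ it is US.
\end{enumerate}
\item Case FDF.
\begin{enumerate}
\item For $p_1\le5\le p_3$ the type is SU.
\item For $p_1>5$ it is U if $\gamma\le\gamma_c$, and USU if $\gamma>\gamma_c$.
\item For $p_3<5$ and $p_1+p_2+p_3\ge9$ it is S if $\gamma\le\gamma_c$, and SUS if $\gamma>\gamma_c$.
\end{enumerate}
\item Case DFF.
\begin{enumerate}
\item For $p_3\le5$ the type is S or US.
\item For $p_2\ge5$ it is U.
\item For $p_2<5<p_3$ it is U if $\gamma\le\gamma_c$, and SU or USU if $\gamma>\gamma_c$.
\end{enumerate}
\item Case DDF.
\begin{enumerate}
\item For $p_3<5$ the type is S or US.
\item For $p_3\ge5$ it is U.
\end{enumerate}
\item Case DFD. The type is S or US.
\end{enumerate}
Where two types are joined by ``or'', the one beginning with U occurs exactly when $J_0<0$. The type is S in (5) and (6) if $2p_2+p_3\le7$, and in (7) if $2p_1+p_2\le7$. In all the cases listed, $J$ has at most two zeros, counted with multiplicity.
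\end{theorem}

Hence, in all these cases, stability changes at most twice and at most three standing waves have the same mass. The list contains every triple of integer exponents. For $(2,3,4)$ it confirms the patterns computed in \cite{LTZ}, where the value $\gamma_c\approx1.5817$ was found numerically. Stability under the conditions $2p_2+p_3\le7$ and $2p_1+p_2\le7$ was suggested by the computations in \cite[Section 2]{MT}. The cases of constant sign (1a), (1b), (2a), (3a), (5b) and (6b) are elementary and largely contained in \cite{LTZ,MT}.

One range is missing from the list: FDF with $p_3<5$ and $p_1+p_2+p_3<9$. There we prove only that the type begins and ends with S, and that $J$ takes negative values exactly when $\gamma$ exceeds a threshold. We do not bound the number of unstable intervals in that range.\footnote{The examples of \cite{Ma} are summarized in \cite{Ph} as giving two and three changes for three powers. We have not checked this summary against the original. Our results exclude exactly three changes when $m=3$.}

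Part of the analysis is valid for any number of powers and gives a rule of signs.

\begin{theorem}\label{rule}
Let $m\ge2$, and consider the nonzero terms of the sequence $(a_j(5-p_j))_j$. If they have a common sign, then $J$ has this sign. If they change sign once, from positive to negative, the type is S, U or SU. If they change sign once, from negative to positive, the type is S, U or US. In both cases $J$ has at most one zero, and this zero is simple.
\end{theorem}

The method comes from \cite{KLT}. There the slope is written as an integral over a fixed interval, with the amplitude as parameter. It is then multiplied by an auxiliary power of the amplitude, chosen so that the derivative of the integrand has a sign. We also borrow from \cite{KLT} the comparison of the slope with the mean of its numerator, and the use of the Beta function at zero frequency.

One differentiation cannot handle the four cases (2c), (4b), (4c) and (5c), in which the slope may vanish twice. For these we differentiate twice and let the auxiliary factor depend on the nonlinearity. In the USU cases, a first factor produces a square with the right sign. In the SUS cases this square has the wrong sign. We use instead a second factor, which we prove to be log-concave in $\omega$ wherever a third zero could appear.

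The function $v=\phi_\omega^2$, expressed in the variable $\int^x\phi_\omega^2$, solves an autonomous Dirichlet problem on an interval of length $M(\phi_\omega)$. The mass is therefore a time map, and our results are related to exact multiplicity theorems such as those of \cite{HW,KLO,La,OS}. In particular, Lemma \ref{turn} is a version of the classical formula for the direction of a turning point, and parts of Theorem \ref{rule} are close to results in that literature. For two powers in higher dimensions we refer to \cite{LR,Luo}.

Section \ref{s2} fixes the notation. In Section \ref{s3} we express the slope and its derivatives as integrals and prove two general lemmas. Section \ref{s4} deals with the ends of the frequency range. Theorems \ref{main} and \ref{rule} are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{The profile equation}
Set
\[
\sigma_j=\frac{p_j-1}2,\qquad\lambda_j=\sigma_j-2=\frac{p_j-5}2,\qquad W(s)=\sum_j\frac{2a_j}{p_j+1}e^{\sigma_js}.
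\]
From now on a prime denotes a derivative in $s$, and other derivatives are written as subscripts. We define
\[
X_j(s)=\frac{2a_j\sigma_j}{p_j+1}e^{\sigma_js},\qquad T=W'=\sum_jX_j,\qquad\psi=T'-2T=\sum_j\lambda_jX_j,
\]
and, where $T>0$,
\[
b=\frac{T'}T,\qquad\kappa=b-2=\frac\psi T,\qquad k=-\kappa'.
\]
The first integral of \eqref{ode} is
\begin{equation}\label{first}
\phi_x^2=\phi^2\bigl(\omega-W(\log\phi^2)\bigr).
\end{equation}
We call $s$ \emph{admissible} if $W(s)>0$, $T(s)>0$ and $W<W(s)$ on $(-\infty,s)$. By \cite[Theorem 5]{BL}, $\phi_\omega$ exists if and only if $\omega=W(s)$ for an admissible $s$, and then $\phi_\omega(0)^2=e^s$. The admissible set is a finite union of open intervals, which we call \emph{branches}. The map $s\mapsto\omega$ is increasing on this set, so we regard $M=M(\phi_\omega)$ and $J$ as functions of either variable.

We often use Descartes' rule: a real exponential sum has at most as many real zeros, counted with multiplicity, as there are sign changes in its coefficients.

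\subsection{The stability criterion}
The wave $e^{i\omega t}\phi_\omega$ is stable if $J>0$ and unstable if $J<0$ \cite{GSS,IK}. We do not discuss the dynamics at the zeros of $J$, for which see \cite{CP}.

\section{Integral formulas for the slope}\label{s3}

Let $s$ be admissible. Functions written without argument are evaluated at $s$. For $r>0$, put $\pi_j(r)=(1-e^{-\sigma_jr})/\sigma_j$, so that $\pi_1>\pi_2>\dots>0$. Define
\begin{align*}
P&=W(s)-W(s-r)=\sum_jX_j\pi_j,\\
N&=P_s-2P=\int_{s-r}^s\psi=\sum_j\lambda_jX_j\pi_j,\\
B&=P_s-bP=N-\kappa P.
\end{align*}
Then $P>0$ and $P_s+P_r=T$. Moreover $P\to\omega$ as $r\to\infty$, while $P\sim Tr$ and $B=O(r^2)$ as $r\to0$.

If $A$ is a polynomial in the $e^{-\sigma_jr}$ with coefficients smooth in $s$, we write
\[
\av A_n=\fp\int_0^\infty AP^{-n/2}e^{-r}dr,\qquad I_n=\av1_n.
\]
Here $n$ is odd and $\fp$ is Hadamard's finite part at $r=0$. That is, $\int_\varepsilon^\infty$ is a constant plus a series of half-odd-integer powers of $\varepsilon$, and we keep the constant. This is the ordinary integral when the latter converges, and it is invariant under analytic changes of variable. It is also the analytic continuation in $n$ from $n<0$, so we may differentiate in $s$ and integrate by parts without boundary terms. If two integrands are ordered and both equal $Cr^{-3/2}+O(r^{-1/2})$ with the same $C$, then their finite parts are ordered. Finally, Euler's Beta integral gives, for $\delta,x>0$,
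\begin{equation}\label{beta}
\fp\int_0^\infty\frac{e^{-x\delta r}dr}{(1-e^{-\delta r})^{3/2}}=\frac{\Gamma(x)\Gamma(-\frac12)}{\delta\,\Gamma(x-\frac12)},
\end{equation}
which is zero for $x=\frac12$ and negative for $x>\frac12$.

\begin{lemma}
We have
\begin{gather}
M=e^sI_1,\qquad J=-\tfrac12e^sI_3,\qquad J_\omega=\tfrac34e^sI_5,\qquad J_{\omega\omega}=-\tfrac{15}8e^sI_7,\label{MJ}\\
\av N_3=TI_3,\qquad\av N_5=TI_5-\tfrac43I_3,\qquad\av N_7=TI_7-\tfrac85I_5,\label{Nn}\\
\av B_5=TI_5+(\tfrac23-b)I_3,\qquad(T^{3/2}I_3)'=-\tfrac32T^{3/2}\av B_5.\label{B5}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{first}, $M=\int_{-\infty}^se^\tau(\omega-W(\tau))^{-1/2}d\tau=e^sI_1$. Integration by parts gives $\av{P_r}_{n+2}=-\frac2nI_n$. Hence
\[
\av{P_s}_{n+2}=TI_{n+2}+\tfrac2nI_n,\qquad I_n'=-\tfrac n2\av{P_s}_{n+2}=-\tfrac n2TI_{n+2}-I_n.
\]
Since $d\omega=T\,ds$, we get $\partial_\omega(e^sI_n)=-\frac n2e^sI_{n+2}$. All the formulas follow.
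\end{proof}

In particular $J$ has the sign of $-\av N_3$, which is the formula of \cite{IK,KLT}. The next lemma extends an argument used in \cite{KLT} for two focusing powers. Let
\[
\beta(s)=\int_0^\infty\psi(s-r)e^{-r}dr=\sum_j\frac{\lambda_jX_j}{1+\sigma_j}.
\]

\begin{lemma}\label{mean}
Suppose that $J(s)\ge0$ and that, for some $s_1<s$, we have $\psi<0$ on $(-\infty,s_1)$ and $\psi>0$ on $(s_1,s)$. Then $\beta<0$ on $(-\infty,s]$.
\end{lemma}

\begin{proof}
Let $Q=T(1-e^{-2r})/2$. By \eqref{beta}, the finite part of $\int Q^{-3/2}e^{-r}dr$ vanishes. Direct computation gives
\[
(\partial_r+2)(P-Q)=-N,\qquad(2-\partial_r)(Q^{-3/2}e^{-r})=\tfrac32TQ^{-5/2}e^{-r}.
\]
Using the convexity of $x^{-3/2}$ and integrating by parts, we obtain
\[
0\ge TI_3\ge-\frac32T\int_0^\infty(P-Q)Q^{-5/2}e^{-r}dr=\int_0^\infty NQ^{-3/2}e^{-r}dr.
\]
The function $N$ increases from $0$ and then decreases. It must therefore change sign, at a single point $r_0$. As $Q$ is increasing,
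\[
Q(r_0)^{-3/2}\beta(s)=Q(r_0)^{-3/2}\int_0^\infty Ne^{-r}dr<\int_0^\infty NQ^{-3/2}e^{-r}dr\le0.
\]
Finally, the derivative of $e^\tau\beta(\tau)$ is $e^\tau\psi(\tau)$. On $(-\infty,s]$, this function thus decreases from $0$ and then increases to a negative value.
\end{proof}

\begin{lemma}\label{turn}
Suppose that $J(s)=0$ and that $\psi'>\sigma\psi$ on $(-\infty,s)$ for some $\sigma\ge1$. Then $J_\omega(s)<0$.
\end{lemma}

\begin{proof}
We use the variable $v=e^{s-r}\in(0,a)$, where $a=e^s$. In this proof $T$, $\psi$ and $\psi'$ are evaluated at $\log v$. Put
\[
g=-P_v=\frac Tv,\qquad L=\int_0^vP^{-3/2}dv,\qquad z=\frac{P^{1/2}L}v>0.
\]
Since $I_3=0$, near $a$ the function $L$ is $(a-v)^{-1/2}$ times an analytic function, and $z$ is analytic. The function
\[
\Omega=g_vPL^3+\tfrac12g^2L^3-3gP^{-1/2}L^2+6P^{-1}L-6\int_0^vP^{-5/2}dv
\]
tends to $0$ as $v\to0$ and satisfies
\[
\Omega_v=g_{vv}PL^3=(\psi'-\psi)z^3P^{-1/2}.
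\]
In particular it has a finite limit at $a$. On the other hand, $\Omega+6e^sI_5$ is $(a-v)^{-3/2}$ times an analytic function near $a$. The limit is therefore $-6e^sI_5$, that is,
\[
-8J_\omega=\int_0^a(\psi'-\psi)z^3P^{-1/2}dv.
\]
Next, the function $Y=(T+2P)L-2vP^{-1/2}=-2v^2P^{1/2}z_v$ vanishes at $0$ and at $a$, and $Y_v=\psi zP^{-1/2}$. Hence
\[
\int_0^a\psi z^3P^{-1/2}dv=-2\int_0^aYzz_v\,dv=4\int_0^av^2P^{1/2}zz_v^2\,dv\ge0.
\]
We conclude by writing $\psi'-\psi=(\psi'-\sigma\psi)+(\sigma-1)\psi$.
\end{proof}

\section{The ends of the branches}\label{s4}

\subsection{Limiting signs}
Finer asymptotics for three powers are given in \cite{MT}. The following facts are enough for us.

\begin{lemma}\label{ends}
\begin{enumerate}
\item If $a_1>0$, then for small $\omega$ the slope has the sign of the first nonzero $a_j(5-p_j)$.
\item If $a_m>0$, then for large $\omega$ it has the sign of the last nonzero $a_j(5-p_j)$.
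\item If $s_0$ is a finite endpoint of a branch and $W(s_0)>0$, then $M\to\infty$ as $s\to s_0$. Hence $J$ takes positive values arbitrarily near such a right endpoint, and negative values arbitrarily near such a left endpoint.
\item If $m=3$ and $a_1<0$, there is at most one branch. Its left endpoint $s_0$ satisfies $W(s_0)=0<T(s_0)$, and
\begin{equation}\label{J0}
J_0=-\frac12\fp\int_{-\infty}^{s_0}e^\tau|W(\tau)|^{-3/2}d\tau,
\end{equation}
the finite part being taken at $s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients $\pi_i/\pi_j$ are bounded. So the first nonzero term of $N$ dominates uniformly in $r$ as $s\to-\infty$, and the last one does as $s\to\infty$. This gives (1) and (2).

In (3), $W\le W(s_0)$ on $(-\infty,s_0]$ but $s_0$ is not admissible. Thus $W(s_0)-W$ has a multiple zero in $(-\infty,s_0]$, and Fatou's lemma gives $M\to\infty$.

In (4), $\{T>0\}$ is an interval by Descartes' rule, and $W<0$ to the left of it. The admissible set is therefore the interval $\{T>0,\ W>0\}$. We let $s\downarrow s_0$ in $J=-\frac12\fp\int_{-\infty}^se^\tau(\omega-W)^{-3/2}d\tau$. The part $\tau<s_0-1$ converges monotonically, and the remaining part is continuous in $s$.
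\end{proof}

\subsection{Comparison with the zero frequency case}

\begin{proposition}\label{seven}
Suppose that $2p_j+p_{j+1}\le7$ for some $j$, and that $a_i<0$ for all $i\notin\{j,j+1\}$. Then $J>0$ at every frequency.
\end{proposition}

\begin{proof}
Let $\delta=\sigma_{j+1}-\sigma_j$ and $Q=Te^{-\sigma_jr}(1-e^{-\delta r})/\delta$. In the exponential sum $P-Q$, the constant term $\omega$ and the coefficients of $e^{-\sigma_ir}$ for $i\notin\{j,j+1\}$ are positive. There are thus at most two sign changes. Since $r=0$ is a double zero, $P>Q$ for $r>0$. Consequently
\[
I_3<\fp\int_0^\infty Q^{-3/2}e^{-r}dr.
\]
The right side is a positive multiple of \eqref{beta} with $x=(1-\frac32\sigma_j)/\delta$. The condition $x\ge\frac12$ is exactly $2p_j+p_{j+1}\le7$.
\end{proof}

\section{The sign of the slope}\label{s5}

We first treat the situations with at most one change. We then specialize to three powers and consider in turn the types USU and SUS. The threshold $\gamma_c$ is constructed last.

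\subsection{The cases with at most one change}

\begin{proposition}\label{US}
Suppose that there are $\lambda_-\le\lambda_+$ with $\lambda_-\lambda_+\ge0$ and $a_j(\lambda_j-\lambda_-)(\lambda_j-\lambda_+)\le0$ for all $j$. Then there is at most one branch, and $e^{-(\lambda_-+\lambda_+)s}TJ$ has a positive derivative on it.
\end{proposition}

\begin{proof}
The positive $a_j$ are consecutive. Hence $\{T>0\}$ is an interval, and so is the admissible set. Let $R=e^{-2s}P$ and $\lambda=\lambda_-+\lambda_+$. The $j$-th term of $R$ is proportional to $e^{\lambda_js}$, so the hypothesis gives $R_{ss}-\lambda R_s\le-\lambda_-\lambda_+R\le0$. From $M=\int R^{-1/2}e^{-r}dr$ we get
\[
M''-\lambda M'=\int_0^\infty\Bigl(\tfrac34R_s^2R^{-5/2}-\tfrac12(R_{ss}-\lambda R_s)R^{-3/2}\Bigr)e^{-r}dr>0.
\]
It remains to note that $M'=TJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rule}]
If there is no sign change, then $N$ has a constant sign. If the change is from negative to positive, then $a_j\lambda_j(\lambda_j-\lambda_*)\le0$ for some $\lambda_*$. Proposition \ref{US} applies with $\{\lambda_-,\lambda_+\}=\{0,\lambda_*\}$.

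In the remaining case there is $\sigma>0$ such that $\lambda_jX_j(\sigma_j-\sigma)>0$ whenever $\lambda_j\ne0$. Thus $\psi'>\sigma\psi$ on $\R$, and $\psi$ changes sign once, from negative to positive. We claim that $J_\omega<0$ at every zero $s$ of $J$. For $\sigma\ge1$ this is Lemma \ref{turn}. Let $\sigma<1$. The zero of $\psi$ lies to the left of $s$, since otherwise $N<0$. Lemma \ref{mean} gives $\beta<0$ on $(-\infty,s]$. On that interval,
\[
\psi'-\psi=\sum_j\frac{\sigma_j^2-\sigma^2}{1+\sigma_j}\lambda_jX_j-(1-\sigma^2)\beta>0,
\]
and Lemma \ref{turn} applies again.

If there is one branch, the claim finishes the proof. If there are several, the claim and Lemma \ref{ends}(3) show that $J>0$ on every branch but the last, and $J<0$ on every branch but the first. There are then two branches, and the type is SU.
\end{proof}

\subsection{Identities for three powers}
From now on $m=3$. We set
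\[
\delta_1=\sigma_2-\sigma_1,\quad\delta_2=\sigma_3-\sigma_2,\quad\Sigma=\sum_j\sigma_j,\quad\Pi=\prod_j(1+\sigma_j),\quad\ell=\prod_j(2-\sigma_j),
\]
and
\[
G=(T')^2-TT''=\psi T'-\psi'T=G_1+G_2+G_3,
\]
where $G_l=-(\sigma_i-\sigma_j)^2X_iX_j$ for $\{i,j,l\}=\{1,2,3\}$. Thus $G_l'=(\Sigma-\sigma_l)G_l$, and $G=kT^2$ where $T>0$. Let $E(r)$ be the solution of $\prod_j(\partial_r+\sigma_j)E=1$ that vanishes to third order at $0$. It is a convolution of positive functions, so $E>0$ and $E_r>0$ for $r>0$.

\begin{lemma}
Where $T>0$, we have
\begin{gather}
TB=GE_r+(\Sigma G-G')E,\label{BE}\\
GG''-(G')^2=\delta_1^2\delta_2^2(\delta_1+\delta_2)^2X_1X_2X_3\,T,\label{GG}\\
\frac{\Pi\beta}{3T}=k-\kappa^2+(\Sigma-3)\kappa-\frac\ell3,\label{bk}\\
k'=\frac\Pi3\kappa-(2b-\Sigma-1)k-(b+1)\frac{\Pi\beta}{3T}.\label{kp}
\end{gather}
\end{lemma}

\begin{proof}
Both sides of \eqref{BE} are linear combinations of $1$ and the $e^{-\sigma_jr}$. Since $B_r=T'(s-r)-bT(s-r)$, their derivatives of orders $0,1,2,3$ at $r=0$ are $0,0,G,-G'$. Hence they are equal.

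The left side of \eqref{GG} is $\sum_{i<j}(\sigma_i-\sigma_j)^2G_iG_j$, which factors as stated.

As $\psi'=T(b\kappa-k)$, identity \eqref{bk} reads $\Pi\beta=-3\psi'+3(\Sigma-1)\psi-\ell T$. This is linear, and it is checked on each $X_j$.

Finally, the equation $\prod_j(\partial_s-\sigma_j)T=0$ is equivalent to $k'=\prod_j(b-\sigma_j)-(3b-\Sigma)k$. Expanding in $\kappa$, one finds
\[
\prod_j(b-\sigma_j)=(b+1)\Bigl(\kappa^2-(\Sigma-3)\kappa+\frac\ell3\Bigr)+\frac\Pi3\kappa.
\]
Together with \eqref{bk}, this gives \eqref{kp}.
\end{proof}

\begin{lemma}\label{geom}
In case FDF, define $\bar s$ by $\delta_1X_1(\bar s)=\delta_2X_3(\bar s)$. There is $\gamma_1\in(0,\infty)$ such that the following holds.
\begin{itemize}
\item[(I)] If $\gamma<\gamma_1$, then $T>0$ on $\R$, and $\{G<0\}$ is a bounded interval containing $\bar s$.
\item[(II)] If $\gamma\ge\gamma_1$, then $T(\bar s)\le0$, $G>0$ on $\R\setminus\{\bar s\}$, and there is exactly one branch on each side of $\bar s$.
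\end{itemize}
In both cases $e^{-(\sigma_1+\sigma_3)s}G$ is increasing for $s>\bar s$. Moreover $b>\sigma_3$ at every admissible point of
\[
\mathcal R=\{s>\bar s:G(s)\ge0\}.
\]
\end{lemma}

\begin{proof}
We have $\delta_1G_1-\delta_2G_3=\delta_1\delta_2|X_2|(\delta_2X_3-\delta_1X_1)$. Hence the strictly convex functions $e^{-\sigma_2s}T$ and $e^{-(\sigma_1+\sigma_3)s}G$ both attain their minimum at $\bar s$. At that point $G=-\delta_1(\delta_1+\delta_2)X_1T$. Also $T(\bar s)$ is a positive multiple of $\gamma_1-\gamma$, for a constant $\gamma_1>0$ depending only on the exponents. This gives (I) and (II).

On $\mathcal R$ we have $|G_2|\le G_1+G_3<(1+\delta_1/\delta_2)G_1$. This means $(\delta_1+\delta_2)X_1<\delta_2|X_2|$, that is, $T'>\sigma_3T$.
\end{proof}

\subsection{The cases of type USU}

\begin{proposition}\label{USU}
Let $\mathcal I$ be the admissible set in case DFF, and the admissible set with $\mathcal R$ removed in case FDF. Then $\mathcal I$ is an interval. The function $T^{3/2}I_3$ has at most one critical point in $\mathcal I$, and such a point is a nondegenerate minimum. In particular, $J$ has at most two zeros in $\mathcal I$, counted with multiplicity, and $\{s\in\mathcal I:J>0\}$ is an interval.
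\end{proposition}

\begin{proof}
The set $\mathcal I$ is an interval by Lemmas \ref{ends}(4) and \ref{geom}. By \eqref{B5}, it suffices to show that $\av B_5$ has a negative derivative at each of its zeros in $\mathcal I$.

Suppose first that $G\ge0$. We have
\[
\Sigma G-G'=\sigma_1G+\delta_1G_2+(\delta_1+\delta_2)G_3=\sigma_2G+\delta_2G_3-\delta_1G_1.
\]
In case DFF this is positive because $G_2,G_3>0$. In case FDF it is positive because $s<\bar s$. By \eqref{BE}, $B>0$, so $\av B_5$ does not vanish.

Suppose now that $G<0$. Then $B=(G/T)(E_r-\Lambda E)$ with $\Lambda=G'/G-\Sigma$. Since $X_1X_2X_3<0$, identity \eqref{GG} gives $\Lambda'<0$. Moreover $B_s+(G/T)\Lambda'E$ is a multiple of $B$ by a function of $s$, and $P_s=B+bP$. At a zero of $\av B_5$ we therefore have
\[
\av B_5'=\av{B_s}_5-\tfrac52\av{BP_s}_7=-\frac{G\Lambda'}T\av E_5-\frac52\av{B^2}_7<0.
\]
The last two integrals are convergent, because $E=O(r^3)$ and $B^2=O(r^4)$.
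\end{proof}

\begin{proposition}\label{far}
In case FDF with $p_1>5$, we have $J<0$ at every admissible point of $\mathcal R$.
\end{proposition}

\begin{proof}
Let $\mu=\sigma_1/2>1$. Replacing $W$ by $W(\cdot/\mu)$ and $s$ by $\mu s$ preserves admissibility and membership in $\mathcal R$. It replaces $I_3$ by $\mu\fp\int P^{-3/2}e^{-\mu r}dr$, which is less than $\mu I_3$. It is thus enough to prove $I_3>0$ when $\sigma_1=2$.

Assume that $\sigma_1=2$ and $I_3\le0$. Then $\psi=\lambda_2X_2+\lambda_3X_3$ changes sign once, from negative to positive, and $\kappa>0$ by Lemma \ref{geom}. Lemma \ref{mean} gives $\beta<0$. Since $k\ge0$, $\ell=0$ and $\Sigma>6$, identity \eqref{bk} implies $\kappa>3$. Hence $b>5$.

Let $d_j=b-\sigma_j\in(0,b)$, and let $K$ be the convolution on $[0,\infty)$ of the three functions $e^{d_jr}$. Then $0\le K\le r^2e^{br}/2$. The function $e^{br}T(s-r)/T$ is annihilated by $\prod_j(\partial_r-d_j)$, and its derivatives of orders $0,1,2$ at $0$ are $1,0,-k$. With $\rho=br$, it follows that
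\[
\frac{e^{br}T(s-r)}T=1-kK+d_1d_2d_3\int_0^rK\le e^\rho\Bigl(1-\rho+\frac{\rho^2}2\Bigr).
\]
Integrating $P_r=T(s-r)$, we get $P\le Tr(1-y)$, where $y=\rho/2-\rho^2/6$. For $0\le\rho\le3$ we have $0\le y<1$ and
\[
(1-y)^{-3/2}e^{-r}\ge1-\tfrac32\log(1-y)-\tfrac\rho5\ge1+\tfrac32y+\tfrac34y^2-\tfrac\rho5.
\]
Discarding the range $\rho>3$, we obtain
\[
T^{3/2}b^{-1/2}I_3\ge\fp\int_0^3\Bigl(1+\frac32y+\frac34y^2-\frac\rho5\Bigr)\frac{d\rho}{\rho^{3/2}}=\sqrt3\Bigl(-\frac23+1+\frac3{35}-\frac25\Bigr)=\frac{2\sqrt3}{105}.
\]
This contradicts $I_3\le0$.
\end{proof}

\subsection{The cases of type SUS}
In this subsection we are in case (2c) or (4c) of Theorem \ref{main}. That is, we consider either FFD with $\sigma_1<2<\sigma_2$, or FDF with $\sigma_3<2$ and $\Sigma\ge3$.

In case FFD the admissible set is $\{T>0\}$, a half-line unbounded to the left. On it $b<\sigma_2$, because $T'-\sigma_2T=\delta_2X_3-\delta_1X_1<0$. By Descartes' rule, $G$ has a single zero, where it passes from negative to positive.

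In both cases $e^{-\sigma_2s}\psi$ is strictly concave and tends to $-\infty$ at both ends. If $\psi\le0$ everywhere, then $J>0$. We may therefore assume that $\{\psi>0\}=(s_1,s_2)$. Then $\psi'(s_1)>0>\psi'(s_2)$, the quotient $\psi'/\psi$ is strictly decreasing on $(s_1,s_2)$, and $J>0$ for $s\le s_1$.

\begin{lemma}\label{late}
If $s\ge s_2$ and $J(s)=0$, then $J_\omega(s)>0$.
\end{lemma}

\begin{proof}
We first check that $G(s)>0$. We have $T(s_2)>0$. This is clear for FFD, and for FDF it holds because $e^{-2s}T$ decreases to $0$ on $[s_2,\infty)$. Hence $G(s_2)=-\psi'(s_2)T(s_2)>0$, which suffices for FFD. For FDF, the function $\psi'-\sigma_2\psi=\delta_1|\lambda_1|X_1-\delta_2|\lambda_3|X_3$ is positive on $(-\infty,\bar s]$. So $s_2>\bar s$, and Lemma \ref{geom} gives $G(s)>0$.

By \eqref{B5}, we have to prove that $\av B_5>0$. By \eqref{BE}, $B>0$ for small $r$. As $B$ is a sum of four exponentials with a double zero at $0$, it has at most one further zero, and that zero is simple. We may assume that $B$ changes sign at some $r_*>0$. Since $\av B_3=\av N_3-\kappa I_1\ge0$, it is enough to find $P_*>0$ such that
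\begin{equation}\label{BH}
\int_0^\infty BH(P)e^{-r}dr>0,\qquad H(x)=x^{-3/2}(x^{-1}-P_*^{-1}).
\end{equation}
If $P$ is increasing in $r$, we take $P_*=P(r_*)$, and the integrand is nonnegative.

Otherwise we are in case FDF (II). Then $P$ increases up to a local maximum at some $r_1$, decreases, and increases again. Let $r_2\in(r_1,\infty]$ be the point where $P$ returns to the value $P(r_1)$, with $r_2=\infty$ if it never does. If $r_*\ge r_2$, the choice $P_*=P(r_*)$ still works.

If $r_*<r_2$, we take $P_*=P(r_1)$. The integrand in \eqref{BH} is nonnegative on $(r_2,\infty)$. On $(0,r_1)$ we have $B_r=T(s-r)(b(s-r)-b)>0$, because $G>0$. So the integrand is positive there, and $T-bP_*=B(r_1)>0$. On $(r_1,r_2)$ we have $P\le P_*$ and $H(P)\ge0$. As $b>0$, we also have $B=T-bP-P_r\ge-P_r$ there. Hence
\[
\int_{r_1}^{r_2}BH(P)e^{-r}dr\ge-\int_{r_1}^{r_2}P_rH(P)e^{-r}dr=\int_{r_1}^{r_2}\Bigl(\int_P^{P_*}H\Bigr)e^{-r}dr\ge0.
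\]
This proves \eqref{BH}.
\end{proof}

Put $\sigma_*=\max(1,\sigma_1)<2$. Let $s_3\in(s_1,s_2)$ be the point where $\psi'=\sigma_*\psi$.

\begin{lemma}\label{early}
If $s\le s_3$ and $J(s)=0$, then $J_\omega(s)<0$.
\end{lemma}

\begin{proof}
On $(s_1,s_3)$ we have $\psi'>\sigma_*\psi$. The two-term sum $\psi'-\sigma_1\psi$ changes sign once, from positive to negative, and it is positive at $s_1$. Thus $\psi'>\sigma_1\psi\ge\sigma_*\psi$ on $(-\infty,s_1]$. Now apply Lemma \ref{turn}.
\end{proof}

Only the interval $(s_3,s_2)$ remains. There the auxiliary factor will be $\kappa$. We set $c=k/(4\kappa T)$, so that $\kappa_\omega=-4c\kappa$.

\begin{lemma}\label{logc}
Let $s\in(s_3,s_2)$ be admissible, with $J(s)\ge0$. Then $c>0$ and $\kappa_{\omega\omega}\le16c^2\kappa$ at $s$. Moreover $T>0$ on $(-\infty,s]$, and
\begin{equation}\label{expb}
\kappa(s-r)\le\kappa\,e^{4cP}\qquad\text{for all }r>0.
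\end{equation}
\end{lemma}

\begin{proof}
At $s$, the inequality $\psi'<\sigma_*\psi$ reads
\begin{equation}\label{klow}
k>\kappa^2+(2-\sigma_*)\kappa>0.
\end{equation}
Let $(s_4,s]$ be the largest interval on which $T>0$ and $k>0$. There $\kappa\ge\kappa(s)>0$, so $s_4\ge s_1$. By Lemma \ref{mean} and \eqref{kp}, on $(s_4,s]$ we have
\begin{equation}\label{kineq}
k'>\frac\Pi3\kappa-(2b-\Sigma-1)k.
\end{equation}
It follows that, on the same interval,
\[
4\kappa^2Tc'=\kappa k'+k^2-b\kappa k>D:=\frac\Pi3\kappa^2+k^2-(3b-\Sigma-1)\kappa k.
\]
We claim that $D\ge0$ on $(s_4,s]$ and that $T>0$ on $(-\infty,s]$.

In case FFD, the second assertion is known. From $b<\sigma_2$ we get $3b-\Sigma-1<b$ and $\Pi>(1+b)^2$. Hence $D\ge(2\sqrt{\Pi/3}-b)\kappa k\ge0$.

In case FDF, the numbers $l_j=2-\sigma_j$ are positive and their sum is at most $3$. We have
\begin{equation}\label{elem}
\ell\le1,\qquad\Pi\ge8\ell,\qquad\Pi\ge6.
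\end{equation}
The first bound is the arithmetic-geometric mean inequality. The second follows from $1+\sigma_1\ge l_2+l_3\ge2\sqrt{l_2l_3}$ and its permutations. For the third, $\ell>0$ implies $\sum_{i<j}\sigma_i\sigma_j\ge2\Sigma-4\ge2$, so that $\Pi\ge1+3+2$.

At $s$, identity \eqref{bk} and $\beta<0$ give
\[
k<\kappa^2-(\Sigma-3)\kappa+\frac\ell3.
\]
With \eqref{klow}, this yields $(\Sigma-1-\sigma_*)\kappa<\ell/3$. The coefficient of $\kappa$ is at least $1$: it equals $\Sigma-2$ if $\sigma_1\le1$, and $\sigma_2+\sigma_3-1$ otherwise. So $\kappa(s)<\ell/3$, and by \eqref{elem},
\[
k(s)<\frac{\ell^2}9+\frac\ell3\le\frac{4\ell}9\le\frac\Pi{18}.
\]
Since $\Sigma\ge3$, \eqref{kineq} gives $k'>\kappa(\Pi/3-2k)$. Therefore $k<\Pi/18$ on all of $(s_4,s]$. As $3b-\Sigma-1\le3\kappa+2$, we conclude that
\[
D\ge(\Pi/3-3k)\kappa^2-2\kappa k+k^2\ge(\kappa-k)^2\ge0.
\]
The bound on $k$ also shows that $b=(\log T)'$ is bounded on $(s_4,s]$. Thus $T(s_4)>0$, and so $G(s_4)=0$. This excludes alternative (II) of Lemma \ref{geom}, and $T>0$ on $\R$. The claim is proved.

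It follows that $c$ is increasing on $[s_4,s]$, that is, $\log\kappa$ is a concave function of $W$ there. This gives the bound on $\kappa_{\omega\omega}$, and \eqref{expb} for $s-r\ge s_4$. In both cases $\{G<0\}$ is an interval. It contains $s_1$, since $G(s_1)=-\psi'(s_1)T(s_1)$, and its right endpoint is $s_4$. So $\kappa$ increases on $[s_1,s_4]$, and it is negative to the left of $s_1$. As $P$ is increasing in $r$, \eqref{expb} holds for all $r$.
\end{proof}

\begin{lemma}\label{third}
Let $s\in(s_3,s_2)$ be admissible. If $J\ge0$ and $(J/\kappa)_\omega=0$ at $s$, then $(J/\kappa)_{\omega\omega}>0$ at $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{logc}, $P$ is increasing in $r$. We have $N=\int_0^r\kappa(s-r)P_r\,dr$. Using \eqref{expb} and comparing power series, we find
\begin{equation}\label{Nb}
N\le\kappa\frac{e^{4cP}-1}{4c}\le\frac{\kappa P}{(1-cP)^2}\qquad\text{when }cP<1.
\end{equation}
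Since $J\ge0$, the function $N$ changes sign. It does so once, from positive to negative, at a value $P_0$ of $P$. Let $q=1-2cP+\vartheta P^2$ be given by
\[
q=(1-cP)^2\quad\text{if }cP_0\le1,\qquad q=\Bigl(1-\frac P{P_0}\Bigr)\Bigl(1-\Bigl(2c-\frac1{P_0}\Bigr)P\Bigr)\quad\text{if }cP_0>1.
\]
In both cases $\vartheta\le c^2$. Moreover $qN$ can be positive only where $N>0$ and $cP<1$. Hence \eqref{Nb} gives $qN\le\kappa P$ for all $r$, with strict inequality near $P=P_0$.

As $r\to0$ we have $N=\kappa P+2c\kappa P^2+O(r^3)$, so $qN-\kappa P=O(r^3)$. Thus $\av{qN-\kappa P}_7$ is a convergent integral, and it is negative. By \eqref{Nn}, it equals
\[
TI_7-\bigl(\tfrac85+\kappa+2cT\bigr)I_5+\bigl(\tfrac83c+\vartheta T\bigr)I_3.
\]
In view of \eqref{MJ}, we have shown that
\begin{equation}\label{key}
\tfrac8{15}TJ_{\omega\omega}+\tfrac43\bigl(\tfrac85+\kappa+2cT\bigr)J_\omega+2\bigl(\tfrac83c+\vartheta T\bigr)J>0.
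\end{equation}
The hypothesis gives $J_\omega=-4cJ$. If $(J/\kappa)_{\omega\omega}\le0$, then $J_{\omega\omega}\le J\kappa_{\omega\omega}/\kappa\le16c^2J$. The left side of \eqref{key} is then at most
\[
-\bigl(\tfrac2{15}c^2T+\tfrac{16}5c+\tfrac{16}3c\kappa\bigr)J\le0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{SUS}
In cases (2c) and (4c), the type is S or SUS, and $J$ has at most two zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $s_a$ be a zero of $J$ with $J_\omega\ge0$. By Lemma \ref{early}, $s_a>s_3$. By Lemmas \ref{late} and \ref{third}, either $J_\omega>0$ or $J_{\omega\omega}>0$ at $s_a$. So $J>0$ just to the right of $s_a$.

Suppose that $J$ has a next zero $s_b$ on the same branch. Then $J_\omega(s_b)\le0$, and Lemma \ref{late} gives $s_b<s_2$. The function $J/\kappa$ then has a positive maximum in $(s_a,s_b)$, contrary to Lemma \ref{third}. Hence $J>0$ on the rest of the branch.

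All other zeros on the branch have $J_\omega<0$ and precede $s_a$. There is at most one of them, and there is none if $s_a$ is a double zero. The same bound of one holds if there is no $s_a$. When there is a single branch, Lemma \ref{ends} shows that the type begins and ends with S, and we are done.

In case FDF (II), the function $e^{-2s}T$ decreases up to $s_1$, increases up to $s_2$, and then decreases to $0$. It takes a nonpositive value, so $T(s_1)\le0$. The first branch therefore lies to the left of $s_1$, and $J>0$ on it. By Lemma \ref{ends}, the second branch begins with U and ends with S. By the above, it is of type US.
\end{proof}

\subsection{The critical coupling}

The next statement also covers the range left out of Theorem \ref{main}.

\begin{proposition}\label{thr}
In case (2c), and in case FDF with $p_3<5$, let $\mathcal G$ be the set of $\gamma$ for which $J$ takes a negative value. In cases (4b) and (5c), let $\mathcal G$ be the set of $\gamma$ for which $J$ takes a positive value. Then $\mathcal G=(\gamma_c,\infty)$ for some $\gamma_c\in(0,\infty)$.
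\end{proposition}

\begin{proof}
Admissibility and the sign of $J$ depend only on $P=\sum X_j\pi_j$, hence only on the vector $X=(X_1,X_2,X_3)$ up to a positive factor. The parameter $\gamma$ is a fixed multiple of $|X_2||X_1|^{-\theta}|X_3|^{\theta-1}$. Every vector with the given signs and the given $\gamma$ is a positive multiple of some $X(s)$. So $\mathcal G$ is well defined, and it is open by continuity in $X$.

For small $\gamma$, the function $\psi$ has everywhere the sign of its two extreme terms, so $\gamma\notin\mathcal G$. In case FDF, $[\gamma_1,\infty)\subset\mathcal G$ by Lemma \ref{ends}(3). In cases (2c) and (5c), the sign that defines $\mathcal G$ occurs at $X=(0,1,0)$, where $N=\lambda_2P$, and hence at nearby vectors. Thus $\mathcal G$ is never empty.

Now let $X$ be an admissible vector at which $J$ has the sign that defines $\mathcal G$. We move it, for $h\ge0$, as follows:
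\[
\begin{array}{lll}
\text{FFD:}&(X_1-h,X_2+h,X_3),&h<X_1,\\
\text{FDF, }p_3<5\text{:}&(X_1,X_2-h,X_3+h),&h<\infty,\\
\text{FDF, }p_1>5\text{:}&(X_1+h,X_2-h,X_3),&h<\infty,\\
\text{DFF:}&(X_1,X_2+h,X_3-h),&h<X_3.
\end{array}
\]
Along each path $T$ is constant, while $\gamma$ is continuous and tends to infinity. Along the first two, $P$ decreases, so $I_3$ stays positive whenever the vector is admissible. This is always the case for FFD, and it is the case for FDF when $\gamma<\gamma_1$. Along the last two, $P$ increases, so the vector stays admissible and $I_3$ stays negative. Hence every larger value of $\gamma$ belongs to $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $i$ we have $N=\lambda_iP+\sum_j(\lambda_j-\lambda_i)X_j\pi_j$. This shows that $N$ has a constant sign in (3a), taking $i=1$; in (2a) and (5b), taking $i=2$; and in (6b), taking $i=3$.

Cases (1) and (4a) follow from Theorem \ref{rule} and Lemma \ref{ends}.

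In (2b), (3b), (5a), (6a) and (7), we apply Proposition \ref{US}, taking for $\lambda_-$ and $\lambda_+$ the smallest and the largest $\lambda_j$ with $a_j>0$. By Lemma \ref{ends}, the type ends with S, and it begins with U in (2b) and (3b). In the other three cases, the monotonicity in Proposition \ref{US} shows that it begins with U exactly when $J_0<0$.

Cases (2c) and (4c) follow from Propositions \ref{SUS} and \ref{thr}. Cases (4b) and (5c) follow from Propositions \ref{USU}, \ref{far} and \ref{thr} and Lemma \ref{ends}. In (5c) with $\gamma>\gamma_c$, the type is USU if $J_0<0$. If $J_0\ge0$, then $T^{3/2}I_3$ starts from a nonpositive value, takes a negative value and has no interior maximum, so the type is SU.

The statements involving the number $7$ are Proposition \ref{seven}.
\end{proof}

\end{document}
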